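\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Tud}{T_{\bar u\bar d}}
\newcommand{\Tus}{T_{\bar u\bar s}}
\newcommand{\Tds}{T_{\bar d\bar s}}
\newcommand{\G}{\hat\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\rev}{{\rm rev}}

\begin{document}

\title{Weak Decays of Stable Doubly Heavy Tetraquarks into Any Number of Pions and Kaons:\\
The Complete Set of Width Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice QCD predicts a doubly bottom tetraquark that decays only weakly. We determine all the equalities that flavor SU(3) imposes on the weak decay widths of a doubly heavy tetraquark triplet into heavy mesons and any number of pions and kaons. Neutral pions are included, and the amplitudes may depend on the momenta in an arbitrary way. We prove that the relations are generated by the permutations of $u,d,s$ and by one sum rule for each isospin class, which states that a third of the pions are neutral. We also prove that only the isospin relations survive first-order SU(3) breaking. For $T_{bb}\to J/\psi\,\overline B$ with $n=0,\dots,4$ light mesons, the $4,16,42,90,168$ channels have exactly $1,3,12,33,73$ independent widths in the symmetry limit. Widths with one $\eta$ and no $\pi^0$ are expressed through widths with one $\pi^0$. Finally, we apply the results to the semileptonic and nonleptonic transitions, correct some published multi-meson ratios, and list related discovery channels.
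\end{abstract}
\maketitle

\section{Introduction}

Hadrons that are neither quark--antiquark mesons nor three-quark baryons have become a regular part of heavy flavor spectroscopy. Those with two heavy quarks are special, because they can be stable against strong decay. The observation of the $\Xi_{cc}^{++}$~\cite{Xicc} led to predictions of a bound $bb\bar u\bar d$ state~\cite{KR,EQ}, and the LHCb Collaboration later found its charmed analogue $T_{cc}^+$~\cite{Tcc}. Lattice QCD finds bound $bb\bar u\bar d$ and $bb\bar u\bar s$ states~\cite{Francis,Meinel,Alexandrou,Colquhoun}. A state below all strong and electromagnetic thresholds has to be searched for in its weak decays.

On the theoretical side, these decays have been estimated with quark models and heavy quark symmetry~\cite{Ali18,Hernandez,Ali24}. The flavor SU(3) analysis was carried out by Xing and Zhu~\cite{XZ}. They tabulated the amplitudes with up to three light mesons and collected the pairs of channels with proportional amplitudes. That method misses relations among more than two widths, and it does not include symmetry breaking. Its multi-meson amplitudes are also symmetric in the light mesons, which excludes a contribution such as $\rho\to\pi\pi$.

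Flavor sum rules have been studied in general as well. For amplitudes, the $U$-spin relations are classified to all orders~\cite{GGS}, and SU(3) relations can be generated for a given final state~\cite{GR,Hilbert,Agent}. For widths, the two classical tools are flavor reflections~\cite{Gronau} and the Shmushkevich method~\cite{Shm,MMS,RS}. The latter was recently used to derive $U$-spin rate relations that survive first-order breaking~\cite{GGPS}, and further such relations are given in Ref.~\cite{WenWang}. Completeness is a separate question. The methods of Refs.~\cite{GGPS,FlaSR} are not guaranteed to give all rate relations even for SU(2), and the algorithm of Ref.~\cite{FlaSR} does not cover the $\pi^0$, which is not a $U$-spin eigenstate. We know of no complete list for the full SU(3) group at arbitrary multiplicity.

In this paper we obtain that list for tetraquark decays into pions and kaons, both in the symmetry limit and with symmetry breaking. The generating relations are of the two classical types. What is new is the proof that there are no others.

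The paper is organized as follows. Section~\ref{sec:mult} introduces the multiplets and the weak transitions. In Sec.~\ref{sec:rel} we state and derive the complete set of relations. Sections~\ref{sec:semi}--\ref{sec:charm} apply it to the semileptonic and nonleptonic decays, and Sec.~\ref{sec:gold} discusses the golden channels. We conclude in the last section.

\section{Particle Multiplets}
\label{sec:mult}

The tetraquarks with an antisymmetric pair of light antiquarks form a triplet. We suppress the heavy quarks and label each member by its missing flavor,
\begin{equation}
(T_u,T_d,T_s)=(\Tds,\Tus,\Tud).
\end{equation}
The mesons $(B^-,\overline B^0,\overline B^0_s)$ and $(D^0,D^+,D_s^+)$ form antitriplets, while $J/\psi$ and $B_c$ are singlets. The light mesons form an octet, with $\pi^0=(u\bar u-d\bar d)/\sqrt2$ and $\eta=(u\bar u+d\bar d-2s\bar s)/\sqrt6$.

We call each light flavor index of the amplitude a \emph{line}.
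\begin{itemize}
\item The \emph{forward} lines are the label of $T$, the light antiquarks of the final mesons, and the light quarks created by the weak Hamiltonian.
\item The \emph{backward} lines are the light quarks of the final mesons and the light antiquarks created by the Hamiltonian.
\end{itemize}
A light meson $m$ thus has a forward line $a_m$ and a backward line $b_m$. All other lines are called \emph{single}. Flavor conservation reads
\begin{equation}
\#\,\text{forward}-\#\,\text{backward}=1\qquad\text{for each of } u,d,s. \label{eq:cons}
\end{equation}
The Hamiltonian lines are listed in Tab.~\ref{tab:H}. As in Ref.~\cite{XZ}, each transition is considered by itself, and the first seven rows have a single CKM structure. We write $\G$ for the width divided by the squared modulus of the CKM factor.

\begin{table}[h]
\caption{Weak transitions and the flavors of their lines, with $q=d,s$. In the last two rows the penguin operators are included. They add no SU(3) structure beyond that of the listed flavors, and no CKM factor is removed.}
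\label{tab:H}
\begin{tabular}{|c|c|c|}\hline
transition & (forward; backward) & CKM factor\\\hline\hline
$b\to c\ell\bar\nu$ & none & $V_{cb}$\\
$b\to u\ell\bar\nu$ & $(u)$ & $V_{ub}$\\
$c\to q\ell^+\nu$ & $(q)$ & $V_{cq}^*$\\
$b\to c\bar cq$ or $bc\to cq$ & $(q)$ & $V_{cb}V_{cq}^*$\\
$b\to c\bar uq$ & $(q;u)$ & $V_{cb}V_{uq}^*$\\
$b\to u\bar cq$ or $bc\to uq$ & $(u,q)$ & $V_{ub}V_{cq}^*$\\
$c\to su\bar d$ and $c\to du\bar s$ & $(s,u;d)$ and $(d,u;s)$ & $V_{cs}^*V_{ud}$ and $V_{cd}^*V_{us}$\\
$b\to u\bar us$ & $(u,s;u)$ & \\
$b\to u\bar ud$ & $(u,d;u)$ & \\\hline
\end{tabular}
\end{table}

Fix a transition, the heavy multiplets in the final state, and the number $n$ of light mesons. We assume that the final state contains at least one particle besides the light mesons, and no heavy multiplet twice. A \emph{channel} is a choice of flavors for the single lines together with $n$ pions or kaons, subject to Eq.~(\ref{eq:cons}). It is convenient to allow all flavors on the Hamiltonian lines. A channel is \emph{physical} if these flavors are the ones in Tab.~\ref{tab:H}.

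A \emph{class} $C$ is a set of channels with the same isospin multiplets, that is, with the same strange lines. We denote its number of pions by $r$.

In the symmetry limit the amplitude is an SU(3)-invariant tensor that depends on the momenta and spins. A \emph{relation} is a linear identity among the $\G$ that holds for every such amplitude. With $m_u=m_d$, breaking is described by a spurion $\epsilon\,{\rm diag}(0,0,1)$, with $\epsilon\propto m_s-m_d$. It enters both the amplitudes and the hadron masses.

\section{Relations among the Decay Widths}
\label{sec:rel}

\subsection{The complete set}

Let $x^{ij}$ be the channel obtained from $x$ by exchanging the flavors $i$ and $j$ on all lines. Let $n_0(x)$ be the number of neutral pions in $x$. Consider
\begin{align}
\G(x)&=\G(x^{ud}) &&\text{for every channel},\label{R1}\\
\G(x)&=\G(x^{ds}) &&\text{for every channel without }\pi^0,\label{R2}\\
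\sum_{x\in C}\big[3n_0(x)-r\big]\,\G(x)&=0 &&\text{for every class}.\label{R3}
\end{align}
The following statements hold for every $n$.

\medskip\noindent
\textbf{Theorem 1.} \emph{In the SU(3) limit, the relations are exactly the linear combinations of Eqs.~(\ref{R1})--(\ref{R3}).}

\medskip\noindent
\textbf{Theorem 2.} \emph{A relation holds up to corrections of order $\epsilon^2$ if and only if it is a combination of Eqs.~(\ref{R1}) and (\ref{R3}). It then holds for any $m_s$, including the phase space.}

\medskip\noindent
\textbf{Theorem 3.} \emph{The relations among the physical channels of a row of Tab.~\ref{tab:H} are generated by the following.}
\begin{itemize}
\item[(a)] \emph{Equality of $\G$ for two physical channels related by $u\leftrightarrow d$.}
\item[(b)] \emph{Equality of $\G$ for two physical channels without $\pi^0$ related by any flavor permutation.}
\item[(c)] \emph{Equation~(\ref{R3}) summed over the physical channels of a class, for the classes in which at most one Hamiltonian line is nonstrange.}
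\end{itemize}
\emph{The relations that survive first-order breaking are generated by (a) and (c).}

\medskip
For three or more final particles, different invariant tensors can be placed in different regions of phase space. The widths then fill an open subset of the linear space defined by the relations, so there are no further nonlinear equalities either.

To derive the theorems, we label the light mesons by their momenta. Bose symmetry puts no condition on the amplitude inside a fundamental region of phase space, and an integrated width is the integral over this region summed over the labelings. A relation is therefore a real function $c(x)$ on labeled channels, symmetric in the labels, with $\sum_xc(x)|\cA_x|^2=0$ for all invariant tensors $\cA$. Applying this to $\cA\pm\cB$ gives
\begin{equation}
\sum_x c(x)\,\cA_x\cB_x=0\qquad\text{for all real invariant tensors }\cA,\cB.\label{eq:bil}
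\end{equation}
We solve Eq.~(\ref{eq:bil}) without assuming symmetry in the labels, and average over the labels at the end.

Equations~(\ref{R1}) and (\ref{R2}) hold because minus a transposition matrix belongs to SU(3). Within a class the amplitude is an isospin singlet, so by Schur's lemma each pion $m$ is isotropically distributed over its three charge states. Let $S(x)$ be the set of labels of the neutral pions. It follows that
\begin{equation}
Q_m(x)={\bf 1}_{m\in S(x)}-\tfrac13\quad\text{on }C,\qquad Q_m(x)=0\quad\text{elsewhere},\label{eq:Q}
\end{equation}
is a relation. This is Shmushkevich's argument~\cite{Shm}, and the sum over $m$ gives Eq.~(\ref{R3}). Equations~(\ref{R1}) and (\ref{R3}) use only isospin, so they hold for any $m_s$.

It remains to prove completeness. Subtracting Eq.~(\ref{R1}), we assume from now on that $c(x)=c(x^{ud})$.

\subsection{Three strands}

A \emph{strand} is a word $f_0g_1f_1\cdots g_pf_p$ in which forward lines $f$ and backward lines $g$ alternate. Distribute all the lines over three strands $w_1,w_2,w_3$, and define the invariant tensors
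\begin{equation}
\cA=\varepsilon(\text{first letters})\prod\delta(g_k,f_k),\qquad
\cB=\varepsilon(\text{last letters})\prod\delta(f_{k-1},g_k).\label{eq:AB}
\end{equation}
Consecutive letters are thus joined alternately in $\cB$ and in $\cA$.

In the product $\cA_x\cB_x$, a line has the same flavor in both tensors unless it belongs to a $\pi^0$. In that case it is nonstrange in both. Hence a strand is either entirely strange or entirely nonstrange, and the $\varepsilon$ tensors make exactly one strand strange. Equation~(\ref{eq:bil}) becomes
\begin{equation}
\Phi(w_1,w_2)+\Phi(w_1,w_3)+\Phi(w_2,w_3)=0,\qquad
\Phi(w,w')=\sum_x c(x)\,\cA'_x\cB'_x .\label{eq:three}
\end{equation}
Here $\cA'$ and $\cB'$ are the two-flavor tensors built from $w,w'$ as in Eq.~(\ref{eq:AB}). The sum runs over the class whose strange lines are those not in $w,w'$. It is zero if there is no such class.

Now fix a class $C$. By Eq.~(\ref{eq:cons}) its strange lines can be arranged in a strand $w_3$. The second term of Eq.~(\ref{eq:three}) does not depend on the order of the letters in $w_2$, and the third does not depend on their order in $w_1$. For any reorderings $w_1'$ of $w_1$ and $w_2'$ of $w_2$, we obtain
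\begin{equation}
\Phi(w_1,w_2)-\Phi(w_1',w_2)-\Phi(w_1,w_2')+\Phi(w_1',w_2')=0.\label{eq:dd}
\end{equation}
This \emph{double difference} involves the class $C$ alone.

We may also leave some nonstrange lines off the strands and join them in \emph{loops} $(fg)$. A loop contributes $\delta(f,g)$ to both $\cA'$ and $\cB'$. For two flavors the Schouten identity reads
\begin{equation}
\delta(f,g)\,\varepsilon(p,q)=\varepsilon(f,q)\,\delta(g,p)+\varepsilon(p,f)\,\delta(g,q).
\end{equation}
It turns a loop into the sum of two terms, in which $fg$ is prefixed to $w_1$ or to $w_2$. So Eq.~(\ref{eq:dd}) also holds in the presence of any fixed set of loops.

\subsection{Independence of the charges}

We first show that, on the channels of $C$ with at least one $\pi^0$, the coefficient $c(x)$ depends only on $S(x)$.

The nonstrange lines that do not belong to pions are called \emph{doublets}. We write $h$ for a forward doublet and $g$ for a backward one. There are two more forward than backward doublets. Below, $\{i,j\}=\{u,d\}$. We evaluate products as formal sums $\sum_x\cA'_x\cB'_x\,[x]$, on which $c$ acts linearly.

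\emph{Building blocks.} The following weights are read off from Eq.~(\ref{eq:AB}) and the $\pi^0$ wave function. Each of three kinds of \emph{neutral group}, inserted in a strand of flavor $i$, leaves that flavor unchanged and contributes a factor $t(i)$:
\begin{align}
hg:\quad & t(i)=[h=g=i],\nonumber\\
a_1g\ \text{with loop }(hb_1):\quad & t(i)=[a_1=g=i,\ h=b_1=j]+\tfrac12[\pi^0_1,\ h=g=i],\label{eq:groups}\\
a_1b_2\ \text{with loop }(a_2b_1):\quad & t(i)=[a_1=b_2=i,\ a_2=b_1=j]+\tfrac12[\pi^0_1\pi^0_2].\nonumber
\end{align}
The reversed word $t^\rev$, inserted after a forward letter, has the same weight, since reversal only exchanges the roles of $\cA'$ and $\cB'$. A forward doublet can be used plain or \emph{dressed} by a pion:
\begin{equation}
h:\ \ e(i)=[h=i],\qquad\quad
a_1\ \text{with loop }(hb_1):\ \ e(i)=[a_1=i,\ h=b_1=j]+\tfrac12[\pi^0_1,\ h=i].\label{eq:dress}
\end{equation}
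An \emph{end group} is a pair $e,e'$ of such letters, at most one of them dressed, taken with different flavors. We need two more rules.
\begin{itemize}
\item \emph{Wrapping.} In the word $a_m\,t^\rev b_m$, the tensor $\cB'$ forces pion $m$ to be neutral. The word acts as a new neutral group with weight $\frac12[\pi^0_m]\,(t(i)-t(j))$. Wrapping therefore multiplies $t(i)-t(j)$ by $[\pi^0_m]$.
\item \emph{Crossing.} Suppose that the two strands reach $a_m$ and $b_m$ with different flavors. Either the pion is charged and the strands keep their flavors, with weight $1$, or it is neutral and they exchange flavors, with weight $\frac12$. The minus sign from the $\pi^0$ wave function is cancelled by the $\varepsilon$ in $\cB'$.
\end{itemize}

\emph{Decomposition.} The doublets and charged pions of any channel can be divided into one end group and several neutral groups, each in one of the two states given by the leading terms of Eqs.~(\ref{eq:groups}) and (\ref{eq:dress}). To see this, pair off pions of opposite charge. The $p$ remaining pions have $a=i$ and $b=j$ for a common $i$. By Eq.~(\ref{eq:cons}), the doublets then have net flavor $1-p$ for $i$ and $1+p$ for $j$. If $p=0$, two plain forward doublets form the end group. If $p\ge1$, there are enough doublets for one dressed end group and $p-1$ groups of the second kind. In both cases the rest form pairs $hg$. The same counting shows that any one group can be completed to such a decomposition. \emph{Flipping} a group means exchanging $u$ and $d$ inside it.

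\emph{Induction.} We use downward induction on $|S|\ge1$. Take a channel with neutral set $S$, a decomposition of it, and two of its groups. One of the two is a neutral group $t$. Give one pion of $S$ the label $0$, and wrap the other pions of $S$ around $t$. Use the two orderings
\begin{equation}
w_1=X\,t\,a_0,\qquad w_1'=X\,a_0\,t^\rev.
\end{equation}
If the second group is the end group, take
\begin{equation}
w_2=X'\,e\,b_0\,e',\qquad w_2'=X'\,e'\,b_0\,e .
\end{equation}
If it is a neutral group $t'$, take
\begin{equation}
w_2=X'\,e\,t'^{\,\rev}\,b_0\,e',\qquad w_2'=X'\,e\,b_0\,t'\,e' .
\end{equation}
The words $X$ and $X'$ contain all the other neutral groups. The terms with pion $0$ charged do not depend on the orderings and cancel. By the crossing rule, the double difference equals
\begin{equation}
\frac12\prod_{m\in S}[\pi^0_m]\sum_{i=u,d}X(i)\,X'(j)\,\big(t(i)-t(j)\big)\,Y(i),\label{eq:gadget}
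\end{equation}
where $t$ now denotes the unwrapped group. In the two cases,
\begin{equation}
Y(i)=e(j)e'(i)-e(i)e'(j)\qquad\text{and}\qquad Y(i)=e(j)e'(i)\big(t'(j)-t'(i)\big).
\end{equation}

The two terms of the sum are exchanged by $u\leftrightarrow d$, so $c$ annihilates each of them. Every contribution with an additional $\pi^0$ retains the factor $t(i)-t(j)$. It is therefore a sum of differences of channels with a common, larger neutral set, and $c$ annihilates it by the induction hypothesis. For $|S|=r$ there is no such contribution.

What remains is the mixed second difference of $c$ under the flips of the two chosen groups. The states of the other groups are arbitrary, because we may move each of them between $X$ and $X'$, and exchange $e$ with $e'$. Describe the state of group $k$ by $\sigma_k=\pm1$. All mixed second differences vanish, so $c=c_0+\sum_kc_k\sigma_k$. Flipping all the groups is the operation $u\leftrightarrow d$, which leaves $c$ unchanged. Hence all $c_k$ vanish, and flipping any one group does not change $c$.

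\emph{Connectedness.} These flips connect all channels with the same $S$. Call a doublet ``up'' if it is a forward $u$ or a backward $d$, and a charged pion ``up'' if its forward line is $u$. Otherwise call it ``down''.

Flips exchange an up pion with a down pion. They also exchange an up doublet with a down doublet when at least one of the two is forward. Two backward doublets are exchanged in two steps, through a forward one. It remains to change the number of up pions. If one channel has more up pions than another, then by Eq.~(\ref{eq:cons}) it has at least two down doublets. We may arrange that two forward doublets are down. Together with an up pion they form an end group, whose flip lowers the number of up pions by one.

This completes the induction. We have $c(x)=\phi(S(x))$ on $C$ whenever $S(x)\neq\emptyset$.

\subsection{Dependence on the neutral pions}

Channels without $\pi^0$ drop out of every double difference, since their weight does not depend on the order of the letters. We may therefore sum over the doublet flavors and identify the two pion charges. Write $y_m$ for a charged pion and $z_m$ for a neutral one. Then $\phi$ is a linear functional on the polynomials that are linear in each pair $(y_m,z_m)$ and have no term $\prod_my_m$. This space has dimension $2^r-1$. Define
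\begin{equation}
P_m=y_m+\tfrac12z_m,\qquad D_m=z_m-y_m .
\end{equation}

Choose a set $I$ of $p\geq2$ pions and number them $1,\dots,p$. Let $\alpha=a_1b_2a_3\cdots$ and $\beta=b_1a_2b_3\cdots$, and take
\begin{equation}
(w_1,w_2)=(\alpha,\ h\beta h')\quad\text{for odd }p,\qquad
(w_1,w_2)=(\alpha h',\ h\beta)\quad\text{for even }p .
\end{equation}
Let $w_1'$ and $w_2'$ be the reversed words. Dress $h$ successively with all the pions outside $I$. By Eq.~(\ref{eq:dress}), each gives a factor $P_m$. Put the remaining doublets in loops, which gives a nonzero constant.

In $(w_1,w_2)$ and $(w_1',w_2')$ the two strands meet the pions of $I$ in the same order. The crossing rule then gives $2\prod_IP_m$ for each pair.

In $(w_1,w_2')$ and $(w_1',w_2)$, one of the two tensors contains $\delta(a_m,b_{m+1})\,\delta(a_{m+1},b_m)$ for every $m<p$. So the pions of $I$ are all charged or all neutral. The charged term has weight $2$, from the two flavor assignments of the strands. Since the $Q_m$ hold for any isospin singlets, the neutral term has weight $1$.

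Equation~(\ref{eq:dd}) thus gives
\begin{equation}
\phi\Big[\Big(2\prod_{m\in I}y_m+\prod_{m\in I}z_m-2\prod_{m\in I}P_m\Big)\prod_{m\notin I}P_m\Big]=0,\qquad |I|\ge2 .\label{eq:cauchy}
\end{equation}
Substitute $y=(2P-D)/3$ and $z=2(P+D)/3$. The term of highest degree in $D$ is $\prod_{I}D_m\prod_{m\notin I}P_m$, with coefficient $[2(-1)^p+2^p]/3^p\ne0$. The $2^r-r-1$ conditions~(\ref{eq:cauchy}) are therefore independent, and their solution space has dimension $r$.

The $r$ functions $Q_m$ are solutions. They are also independent on the nonempty sets $S$. Indeed, if $\sum_m\lambda_mQ_m$ vanishes there, the full set gives $\sum_m\lambda_m=0$, and the one-element sets then give $\lambda_m=0$. Hence $\phi$ is a combination of the $Q_m$.

\subsection{Completion of the proofs}

\emph{Theorem 1.} Subtract the combination of the $Q_m$ just found in every class. The remaining $c$ is supported on channels without $\pi^0$. For such a channel $x$, let $w_1,w_2,w_3$ consist of its $u$, $d$ and $s$ lines. Among the channels without $\pi^0$, the product $\cA\cB$ equals $1$ on the six flavor permutations of $x$ and vanishes otherwise. So $c$ sums to zero over every permutation orbit, and it is a combination of Eqs.~(\ref{R1}) and (\ref{R2}). Averaging over the meson labels turns the $Q_m$ into Eq.~(\ref{R3}).

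\emph{Theorem 2.} We may again subtract Eq.~(\ref{R1}) and the $Q_m$, because they hold for any $m_s$. This leaves a $u\leftrightarrow d$ symmetric $c$ supported on channels without $\pi^0$. At first order the amplitude is $\cB+\epsilon\cA_1$, where $\cA_1$ is any tensor with one spurion. The phase space corrections do not involve $\cA_1$, so we need $\sum_xc(x)(\cA_1)_x\cB_x=0$. Take the strands of the previous paragraph, and let $\cA_1$ be $\cA$ with the spurion inserted on the first letter of $w_3$. Only $x$ and $x^{ud}$ contribute, so $c(x)=0$.

\emph{Theorem 3.} Let $c$ be supported on physical channels, and let $\lambda_C$ be the coefficient of Eq.~(\ref{R3}) in its expansion. Suppose that $C$ contains a channel $x$ with a $\pi^0$ and with $3n_0\neq r$, such that neither $x$ nor $x^{ud}$ is physical. Then $c(x)+c(x^{ud})=0$ forces $\lambda_C=0$. If $C$ has pions but no physical channel, any of its channels with all pions neutral will do.

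Next let $C$ have physical channels and two or more nonstrange Hamiltonian lines. Change the Hamiltonian flavors as follows:
\begin{gather*}
(d;u)\to(u;u),\qquad (u,d)\to(u,u),\qquad (s,u;d)\to(s,u;u),\\
(d,u;s)\to(u,u;s),\qquad (u,s;u)\to(d,s;u),\qquad (u,d;u)\to(u,u;u).
\end{gather*}
The other doublets can restore Eq.~(\ref{eq:cons}) with all pions neutral. The only exception is $(u,u)$ or $(u,u;s)$ when there is no other doublet. In that case all the light mesons are pions, and we take one of them charged, so that $3n_0-r=2r-3\ne0$. For $r\geq2$ this channel has a $\pi^0$ and the argument applies. For $r=1$, none of its permutations is physical, and only $x$ and $x^{ud}$ contain a pion. Summing $c$ over this orbit again gives $\lambda_C=0$.

In every remaining class, each channel is physical or is the $u\leftrightarrow d$ image of a physical one. There Eq.~(\ref{R3}) is equivalent to (c). After subtracting (c), we have a combination of Eqs.~(\ref{R1}) and (\ref{R2}) that is supported on physical channels, and hence a combination of (a) and (b). The statement on breaking follows in the same way from Theorem~2.

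\subsection{Final states with an $\eta$}

Let $v$ denote the part of a channel other than its $\pi^0$'s and $\eta$'s. Let $\G_l(v)$ be the width with $l$ $\eta$'s and $k-l$ $\pi^0$'s. The operator $|\pi^0\rangle\langle\pi^0|+|\eta\rangle\langle\eta|$ is invariant under flavor permutations. The operator $|\pi^0\rangle\langle\pi^0|-|\eta\rangle\langle\eta|$ and its images under $d\leftrightarrow s$ and $u\leftrightarrow s$ add up to zero. In the symmetry limit this gives
\begin{equation}
\sum_l\G_l(v)=\sum_l\G_l(v^{ds})=\sum_l\G_l(v^{us}),\qquad
\sum_l(k-2l)\big[\G_l(v)+\G_l(v^{ds})+\G_l(v^{us})\big]=0 .
\end{equation}
For $k=1$ we find, with any number of other mesons,
\begin{equation}
3\G(v\,\eta)=2\G(v^{ds}\pi^0)+2\G(v^{us}\pi^0)-\G(v\,\pi^0).\label{eq:eta}
\end{equation}
This determines every width with one $\eta$ and no $\pi^0$. Theorem~1 therefore extends to these channels when Eq.~(\ref{eq:eta}) is added to the list.

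Theorem~2 does not extend to the $\eta$. Let $n_\eta$, $n_\pi$ and $n_K$ count the $\eta$'s, the pions, and the kaons and antikaons. Summing over all channels with $n$ octet mesons, one has
\begin{equation}
\sum_x(9n_\eta+n_\pi-3n_K)\,\G(x)=O(\epsilon^2).\label{eq:gmo}
\end{equation}
The reason is that the weight is a sum of one-meson operators in the ${\bf 27}$. The first-order corrections to the amplitudes and masses belong to ${\bf 1}\oplus{\bf 8}$, so they cannot combine with it into a singlet. This is the argument behind the Gell-Mann--Okubo formula, applied to rates as in Ref.~\cite{DMS}.

\section{Semi-Leptonic Decays}
\label{sec:semi}

\subsection{$b\to c\ell\bar\nu$ transition}

In $T_{bb}\to\overline BD\ell\bar\nu$ with $n$ light mesons there are three single lines, and all channels are physical. We count the independent widths as follows.

The three lines have different flavors in 6 ways, exactly two equal flavors in 18 ways, and one common flavor in 3 ways. Consider sets of $k=0,\dots,4$ mesons without $\pi^0$. The numbers of such sets that satisfy Eq.~(\ref{eq:cons}) are $(1,0,3,2,6)$, $(0,1,1,3,4)$ and $(0,0,1,2,3)$ in the three cases. This gives $(6,18,39,72,117)$ channels. A transposition fixes one channel for $k=2$ and one for $k=4$, and a cyclic permutation fixes none. The numbers of orbits under all permutations, and under $u\leftrightarrow d$ alone, are then
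\begin{equation}
O_k=(1,3,7,12,20),\qquad M_k=(3,9,20,36,59).
\end{equation}
There are 3 classes without kaons and 4 for each positive number of kaons. So $4n-1$ classes contain a pion when $n\geq1$. Their sum rules are independent, because they involve different $\pi^0$ channels. For $n\ge1$, the numbers of independent widths without and with breaking are
\begin{equation}
N_{\rm sym}=O_n+\sum_{k<n}M_k-(4n-1),\qquad N_{\rm br}=\sum_{k\le n}M_k-(4n-1).
\end{equation}
They are collected in Tab.~\ref{tab:count}.

\begin{table}[h]
\caption{Numbers of physical channels and of independent widths with $n$ pions and kaons.}
\label{tab:count}
\begin{tabular}{|l|ccccc|}\hline
$n$ & 0 & 1 & 2 & 3 & 4\\\hline\hline
channels with $\overline BD\ell\bar\nu$ & 6 & 24 & 63 & 135 & 252\\
channels with $J/\psi\overline B$, $B_c^-D$ or $D\ell^+\nu$ (each) & 4 & 16 & 42 & 90 & 168\\\hline
independent widths in the SU(3) limit & 1 & 3 & 12 & 33 & 73\\
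independent widths with SU(3) breaking & 3 & 9 & 25 & 57 & 112\\\hline
\end{tabular}
\end{table}

The low multiplicities provide a check. For $n=1$ there are two reduced amplitudes, which give three real symmetric bilinears. For $n=2$ there are three amplitudes symmetric in the mesons and three antisymmetric ones. The two sets do not interfere in integrated widths, so they give $6+6=12$ bilinears. Both numbers agree with the table.

\subsection{$b\to u\ell\bar\nu$ and $c\to q\ell^+\nu$ transitions}

For $b\to u\ell\bar\nu$, the relations are the $d\leftrightarrow s$ equalities and one sum rule for each physical class with a pion. An example that holds for any $m_s$ is
\begin{equation}
2\Gamma(\Tud\to\overline B^0\pi^+\pi^-\ell\bar\nu)=4\Gamma(\Tud\to\overline B^0\pi^0\pi^0\ell\bar\nu)+\Gamma(\Tud\to B^-\pi^+\pi^0\ell\bar\nu).
\end{equation}
For $c\to q\ell^+\nu$, the Hamiltonian line takes the place of the third single line above. Every channel is physical up to $u\leftrightarrow d$, so Tab.~\ref{tab:count} applies.

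\section{Non-Leptonic $T_{bb\bar q\bar q}$ Decays}
\label{sec:non}

\subsection{$b\to c\bar cd/s$ transition}

The counting for $J/\psi\overline B$ and $B_c^-D$ with light mesons is again given by Tab.~\ref{tab:count}. For three pions, Eq.~(\ref{R3}) reads
\begin{equation}
\Gamma(\Tus\to J/\psi\overline B^0\pi^+\pi^-\pi^-)=\Gamma(\Tus\to J/\psi\overline B^0\pi^-\pi^0\pi^0)+2\Gamma(\Tus\to J/\psi B^-\pi^0\pi^0\pi^0).
\end{equation}
An instance of Eq.~(\ref{eq:eta}) is
\begin{equation}
3\G(\Tud\to J/\psi B^-\eta)=2\G(\Tus\to J/\psi B^-\pi^0)+2\G(\Tds\to J/\psi\overline B^0_s\pi^0)-\G(\Tud\to J/\psi B^-\pi^0).
\end{equation}
With the amplitudes of Ref.~\cite{XZ}, it reduces to the identity $|a_1-a_2|^2=2|a_2|^2+2|a_1|^2-|a_1+a_2|^2$. Equation~(\ref{eq:gmo}) can also be written with physical channels, by giving weight 1 to the $b\to s$ modes and weight 2 to the $b\to d$ modes.

\subsection{$b\to c\bar ud/s$ transition}

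No width relation was found in Ref.~\cite{XZ} for $T_{bb}\to\overline BD$ with one light meson. By Theorem~3, the complete list for pions and kaons consists of the $d\leftrightarrow s$ equalities and exactly one further relation:
\begin{align}
&\Gamma(\Tus\to B^-D^+\pi^-)+\Gamma(\Tus\to\overline B^0D^0\pi^-)+\Gamma(\Tds\to B^-D^0\pi^+)+\Gamma(\Tds\to\overline B^0D^+\pi^-)\nonumber\\
&\qquad=2\big[\Gamma(\Tus\to B^-D^0\pi^0)+\Gamma(\Tds\to B^-D^+\pi^0)+\Gamma(\Tds\to\overline B^0D^0\pi^0)\big].
\end{align}
It holds for any $m_s$. With the amplitudes of Ref.~\cite{XZ}, it becomes the identity
\begin{align}
&|a_5-a_9|^2+|a_8+a_{10}|^2+|a_9+a_{10}|^2+|a_5-a_8|^2\nonumber\\
&\qquad=|a_5-a_8-a_9-a_{10}|^2+|a_9-a_8|^2+|a_5+a_{10}|^2 .
\end{align}

\subsection{$b\to u\bar cd/s$ transition}

Reference~\cite{XZ} gives $\Gamma(\Tus\to B_c^-\pi^+\pi^-)=2\Gamma(\Tus\to B_c^-\pi^0\pi^0)$. This holds when the amplitude is symmetric in the two pions. The general relation is
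\begin{equation}
\Gamma(\Tus\to B_c^-\pi^+\pi^-)=2\Gamma(\Tus\to B_c^-\pi^0\pi^0)+\tfrac12\Gamma(\Tds\to B_c^-\pi^+\pi^0),
\end{equation}
where the last term contains $B_c^-\rho^+$. The analogous ratio for $\Tud\to B_c^-\pi\pi$ has no general counterpart, because both Hamiltonian lines are then nonstrange.

\subsection{Charmless transitions}

No nontrivial permutation preserves $(u,s;u)$ or $(u,d;u)$, and each has at least two nonstrange lines. There is thus no relation among the $b\to s$ widths into pions and kaons, and none among the $b\to d$ widths, at any multiplicity.

\section{Non-Leptonic $T_{bc\bar q\bar q}$ and $T_{cc\bar q\bar q}$ Decays}
\label{sec:charm}

The theorems do not depend on the heavy flavors or on the spin of the tetraquark. The bottom decays and $W$-exchange decays of a weakly decaying $T_{bc}$ are covered by the corresponding rows of Tab.~\ref{tab:H}.

For the Cabibbo allowed and doubly suppressed charm decays, the Hamiltonian always has two nonstrange lines. The only relations are therefore
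\begin{equation}
\Gamma(x^{ds})=\left|\frac{V_{cd}V_{us}}{V_{cs}V_{ud}}\right|^2\Gamma(x),
\end{equation}
where $x$ is a Cabibbo allowed channel without $\pi^0$. In particular, the Cabibbo allowed widths are independent of each other. A ratio such as $\Gamma(\Tds\to D^0\pi^+\pi^+)=4\Gamma(\Tds\to D^+\pi^+\pi^0)$ in Ref.~\cite{XZ} relies on the symmetric amplitudes used there.

\section{Golden Decay Channels}
\label{sec:gold}

Modes without neutral pions are the easiest to reconstruct at a hadron collider. Table~\ref{tab:gold} lists some Cabibbo allowed $T_{bb}$ modes with their partners. By Theorem~2, none of these ratios is protected against first-order breaking, and neither is any linear combination of the corresponding equalities.

\begin{table}[h]
\caption{Cabibbo allowed $T_{bb}$ modes and their partners. The ratio is the width of the partner divided by that of the mode, in the SU(3) limit.}
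\label{tab:gold}
\begin{tabular}{|c|c|c|}\hline
mode & partner & ratio\\\hline\hline
$\Tud\to B^-D^+\pi^-$ & $\Tus\to B^-D_s^+K^-$ & $|V_{us}/V_{ud}|^2$\\
$\Tud\to B^-D^0\pi^+\pi^-$ & $\Tus\to B^-D^0K^+K^-$ & $|V_{us}/V_{ud}|^2$\\
$\Tud\to J/\psi B^-K^-\pi^+$ & $\Tus\to J/\psi B^-\pi^-K^+$ & $|V_{cd}/V_{cs}|^2$\\
$\Tus\to J/\psi B^-\pi^+\pi^-$ & $\Tud\to J/\psi B^-K^+K^-$ & $|V_{cd}/V_{cs}|^2$\\\hline
\end{tabular}
\end{table}

The strange tetraquarks may be bound weakly enough to decay electromagnetically~\cite{Colquhoun}. In that case only $\Tud$ would be seen in weak decays, and SU(3) would add nothing to isospin for its widths into pions and kaons. Indeed, in a relation among $\Tud$ widths, the sum rules of the other classes cannot appear, since nothing could cancel their $\pi^0$ terms. Moreover, the only nontrivial permutation that fixes $\Tud$ is $u\leftrightarrow d$.

Isospin alone still gives useful predictions. For example, $J/\psi B^-K^-\pi^+$ makes up one third of the $\Tud\to J/\psi\overline B\,\overline K\pi$ width, whatever resonances contribute.

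\section{Conclusions}

We have determined all the equalities that flavor SU(3) imposes on the weak decay widths of a doubly heavy tetraquark triplet into heavy mesons and any number of pions and kaons, for the transitions of Tab.~\ref{tab:H}. They are generated by flavor permutations and by one sum rule for each isospin class. Exactly the isospin relations survive first-order breaking. For these final states, this replaces the channel-by-channel ratios of Ref.~\cite{XZ} by a complete list that is valid at every multiplicity and for any momentum dependence.

The completeness proof does not cover baryonic final states, singly Cabibbo suppressed nonleptonic charm decays, or channels in which an $\eta$ is accompanied by a $\pi^0$ or another $\eta$. We have also not considered inequalities among the widths. The relations given here can be used to combine and cross-check search channels at LHCb and at a future $Z$ factory.

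\end{document}
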